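\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\AIP}{\mathrm{AIP}}
\newcommand{\BA}{\mathrm{BLP{+}AIP}}
\newcommand{\CBA}{\mathrm{C(BLP{+}AIP)}}
\newcommand{\CBLP}{\mathrm{CBLP}}
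\newcommand{\CLAP}{\mathrm{CLAP}}
\newcommand{\RAP}{\mathrm{RAP}}
\newcommand{\LAP}{\mathrm{LAP}}
\newcommand{\SDP}{\mathrm{SDP}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{RAP: A Rank Test with the Power of CLAP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $\CLAP$ algorithm of Ciardo and \v{Z}ivn\'y for Promise
Constraint Satisfaction Problems (PCSPs). We prove that, on finite templates,
it has exactly the power of a \textbf{R}ank test followed by the
\textbf{A}ffine I\textbf{P} relaxation ($\RAP$), in which Gaussian elimination
replaces the singleton linear programs. We also prove that nothing is gained by
replacing the singleton stage with any fixed number of rounds of
lift-and-project.

We deduce that $\CLAP$ solves a PCSP if and only if there are polymorphisms
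with a bounded number of large blocks that are block-symmetric outside an
arbitrarily small fraction of exceptions. This extends the $H$-symmetry theorem
for $\CLAP$ to a necessary and sufficient condition, and we show that
$H$-symmetry itself is not necessary. It also follows that $\CLAP$ and $\BA$
solve the same Boolean PCSPs, and that the basic semidefinite relaxation solves
every PCSP solved by singleton $\BLP$. An analogous collapse holds for
singleton $\BA$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Constraint Satisfaction}
For a finite relational structure $\A$, the problem $\CSP(\A)$ asks whether a
given structure maps homomorphically to $\A$. Every such problem is in P or is
NP-complete~\cite{Bulatov17,Zhuk20}. In this area, algorithms that differ
greatly on individual instances often solve the same templates. The local
consistency hierarchy collapses to a fixed level~\cite{Barto16}, and every
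template that it solves is also solved by singleton
arc-consistency~\cite{Kozik21} and by the basic semidefinite relaxation
($\SDP$)~\cite{BK16}. The proofs of these facts rely on composing
polymorphisms.

\paragraph{Promise Constraint Satisfaction}
In $\PCSP(\A,\B)$ one has to tell instances that map to $\A$ from instances
that do not map even to $\B$~\cite{AGH17,BG21}. Polymorphisms still determine
the complexity, but they can no longer be composed: they form only a
minion~\cite{BBKO21}. For this reason, much less is known about when two
algorithms solve the same PCSPs.

\paragraph{Relaxations}
The powers of the basic linear programming relaxation ($\BLP$) and of the affine
integer relaxation ($\AIP$) were determined in~\cite{BBKO21}. Their combination
$\BA$ solves a PCSP exactly when there are polymorphisms of all odd arities that
are symmetric on two blocks of sizes $L+1$ and $L$~\cite{BGWZ20}.

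Ciardo and \v{Z}ivn\'y~\cite{CZ23} introduced a strictly stronger algorithm,
$\CLAP$. It fixes one constraint to one tuple, discards the tuple if $\BLP$
becomes infeasible, repeats until nothing changes, and then consults $\AIP$.
They proved two theorems about it. First, $\CLAP$ is captured by a minion of
\emph{skeletal} matrices, whose nonzero rows contain an identity block. Second,
$\CLAP$ succeeds given \emph{$H$-symmetric} polymorphisms of unbounded arity.
These are symmetric except on inputs whose multiplicities lie on certain
hyperplanes, determined by a matrix $H$. They left open whether this condition,
or its block version, is necessary, and suspected that it is not.

\paragraph{Singleton algorithms}
The closest work to ours is that of Zhuk~\cite{Zhuk25}. Using the Hales--Jewett
theorem, he characterised $\CLAP$ and other singleton algorithms by
\emph{palette} polymorphisms. These have unboundedly many blocks and are required
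to be symmetric only on inputs in which every value that occurs fills a whole
block. He deduced that, for most of these algorithms, fixing a variable is as
good as fixing a constraint. He also showed that singleton $\BA$ solves all CSPs
on at most seven elements that have a weak near-unanimity polymorphism, but fails
on a template, suggested by Kompatscher, that comes from the dihedral group
$\mathbf{D}_4$. Other limitations of $\CLAP$ were found by Lichter and
Pago~\cite{LP25}. More recently, Barto, Hadek, and Zhuk~\cite{BHZ26} gave minions
for the Sherali--Adams and affine hierarchies, and Nakajima, Verwimp, and
\v{Z}ivn\'y~\cite{NVZ26} found natural PCSPs solved by singleton $\AIP$ but not by
$\BA$.

\paragraph{Contributions}
We strengthen both theorems of~\cite{CZ23}, and go beyond the characterisation
in~\cite{Zhuk25}, in three ways.

\smallskip\noindent\textbf{(1) RAP and a collapse}\quad
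The $\RAP$ algorithm never solves a linear program with a value fixed. It only
checks that the linear \emph{equations} of $\BLP$, restricted to the support of a
solution, leave the marginal of each variable free. Theorem~\ref{thm:main1} says
that $\RAP$ solves the same templates as $\CLAP$. The same is true of the
algorithm that runs $d$ rounds of lift-and-project~\cite{LS91,BCC93} before
$\AIP$, for any $d\geq1$. In particular, nesting singleton $\BLP$ tests to any
fixed depth does not help. In terms of minions, ``skeletal'' can be replaced by
``having linearly independent nonzero rows''. Theorem~\ref{thm:integral} gives the
corresponding result for singleton $\BA$.

\smallskip\noindent\textbf{(2) Almost symmetric polymorphisms}\quad
Theorem~\ref{thm:main2} shows that the exceptions to symmetry need no structure at
all: it is enough that their density tends to zero. With blocks, this condition is
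also necessary. In fact, $|A|$ blocks suffice, and symmetry can be had on every
input whose matrix of multiplicities has independent nonzero rows. In contrast
with the palette condition, the number of blocks is fixed and symmetry holds for
almost all multiplicities. Example~\ref{ex:notH} answers the question
from~\cite{CZ23}: even $H$-block-symmetry is not necessary.

\smallskip\noindent\textbf{(3) Comparisons}\quad
For Boolean $\A$, all the algorithms of Theorem~\ref{thm:main1} have the power of
$\BA$. For arbitrary $\A$, every PCSP solved by singleton $\BLP$ is solved by
$\SDP$ (Corollary~\ref{cor:compare}).

\medskip
The main tool is Theorem~\ref{thm:lift}. It replaces an instance that passes the
rank test by one that survives $d$ rounds of lift-and-project and is no easier to
map to $\B$. Its Ramsey-theoretic step, Lemma~\ref{lem:HJ}, recasts the idea of
Zhuk~\cite{Zhuk25} as an operation on instances. It plays the role that sparse
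incomparability plays in~\cite{AD22}. The new ingredient is a convexity argument
that iterates this step, starting from small perturbations of one LP solution and
ending with solutions that are integral at any chosen place. Its ordering of sets
by LP weight is in the spirit of~\cite{BK16}.

Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:rap} states the
results. Sections~\ref{sec:power} and~\ref{sec:sym} and
Appendix~\ref{app:integral} contain the proofs.

\section{Preliminaries}\label{sec:prelims}

Let $D$ be a finite set, $z\in\R^D$, and $T\subseteq D$. We write
$z(T)=\sum_{a\in T}z(a)$ and call $z(D)$ the \emph{total} of $z$. The vector
$z|_T$ agrees with $z$ on $T$ and is zero elsewhere, and $\be_a$ is a standard unit
vector. For $\pi:D\to D'$ we define $\pi z\in\R^{D'}$ by
$(\pi z)(b)=z(\pi^{-1}(b))$. The letter $\K$ stands for $\Q$ or $\Z$. We identify
$\K^T$ with the vectors of $\K^D$ supported in $T$, and ``generate'' means generate
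as a $\K$-module.

\paragraph{Promise CSPs}
Throughout, $(\A,\B)$ is a \emph{template}: a pair of finite structures of the same
finite signature with $\A\to\B$. We let $n=|A|$ and assume $n\geq2$. A
\emph{polymorphism} is a homomorphism $\A^N\to\B$, and $\Pol(\A,\B)$ is the set of
all of them. An \emph{instance} $\X$ consists of a finite set $X$ of variables and
finitely many constraints $R(x_1,\dots,x_k)$. An algorithm \emph{solves}
$\PCSP(\A,\B)$ if it accepts every $\X$ with $\X\to\A$, and every accepted $\X$
satisfies $\X\to\B$. The first requirement will be clear for all our algorithms.

Our auxiliary instances may contain several copies of a constraint. This is
harmless: deleting the extra copies does not affect homomorphisms to $\B$, and the
relaxed solutions that we construct restrict to what remains.

\paragraph{Flows}
The \emph{nodes} of $\X$ are its variables and its constraints. A variable $x$ has
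domain $D_x=A$. A constraint $c=R(x_1,\dots,x_k)$ has domain $D_c=R^\A$ and, for each
$i$, an \emph{arrow} $c\to x_i$ labelled by the $i$-th coordinate map $D_c\to A$.
When an arrow is understood, $\pi$ denotes its label.

A \emph{flow over} a set $U$ of nodes is a family of vectors $z_u\in\R^{D_u}$,
$u\in U$, with $\pi z_c=z_x$ for every arrow $c\to x$ having both ends in $U$. If
$U$ is not mentioned, it consists of all nodes. A \emph{$\K$-flow} has entries in
$\K$. The support of a flow is the family of the supports of its components, and
families of sets are compared nodewise. The total of a flow is constant on each
connected component of $\X$, and flows can be chosen independently on different
components.

A \emph{$\BLP$ solution} is a nonnegative flow with total $1$ at every node. Its
support is also the support of a rational $\BLP$ solution. An \emph{$\AIP$ solution}
is a $\Z$-flow with total $1$ at every node.

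\paragraph{Existing algorithms}
A \emph{compatible pair} $(\lambda,z)$ consists of a $\BLP$ solution $\lambda$ and an
$\AIP$ solution $z$ with $\supp z\subseteq\supp\lambda$. The algorithm $\BA$ accepts
if a compatible pair exists.

The algorithm $\CBLP$~\cite{CZ23} starts with $\Sigma_u=D_u$ for every node $u$. It
repeatedly deletes an element $a\in\Sigma_u$ if no $\BLP$ solution $\lambda$ supported
in $\Sigma$ has $\lambda_u=\be_a$, and accepts if no set becomes empty. $\CLAP$
accepts if, in addition, some compatible pair $(\lambda,z)$ supported in the final
$\Sigma$ has $\lambda_u=\be_a$ for some $u$ and $a$. The algorithm $\CBA$ is $\CBLP$
with ``compatible pair'' in place of ``$\BLP$ solution'' in the deletion rule.
(Treating variables as nodes has the same effect as the full unary relation that is
added to the signature in~\cite{CZ23}.)

$\SDP$ accepts if there are vectors $w_{u,a}$ in a Euclidean space such that the
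vectors at each node are pairwise orthogonal, they sum to the same unit vector $w_0$
at every node, and $w_{x,b}=\sum_{\pi(a)=b}w_{c,a}$ for every arrow $c\to x$;
see~\cite{BGS23,BHZ26}.

\paragraph{Lift-and-project}
Let $P_0^\Q(\X)$ be the set of all $\BLP$ solutions, and let $P_0^\Z(\X)$ be the set of
those that belong to a compatible pair. Let $P_{d+1}^\K(\X)$ consist of all
$\lambda\in P_d^\K(\X)$ such that, whenever $p=\lambda_u(a)$ lies in $(0,1)$,
\[
  \lambda=p\lambda'+(1-p)\lambda''
  \quad\text{for some }\lambda',\lambda''\in P_d^\K(\X)\text{ with }\lambda'_u=\be_a .
\]
Thus $P_d^\Q$ is obtained from the $\BLP$ polytope by $d$ applications of the operator
$N_0$ of Lov\'asz and Schrijver~\cite{LS91}; see also~\cite{BCC93}. We write $\LAP_d$
for the algorithm that accepts if some compatible pair $(\lambda,z)$ has
$\lambda\in P_d^\Q(\X)$.

If $\lambda\in P_1^\Q(\X)$, then $\CBLP$ never deletes an element of $\supp\lambda$:
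the solution $\lambda'$ witnesses this, or $\lambda$ itself if $\lambda_u(a)=1$. The
same holds for $P_1^\Z$ and $\CBA$. By induction, the singleton construction nested $d$
times over $\BLP$ accepts whenever $P_d^\Q(\X)\neq\emptyset$, and nested $d$ times over
$\BA$ it accepts whenever $P_d^\Z(\X)\neq\emptyset$.

\paragraph{Minions}
A minion $\mathscr{M}$ is a functor $D\mapsto\mathscr{M}^{(D)}$ from nonempty finite
sets to sets, and a minion homomorphism is a natural transformation. The
\emph{free structure} $\mathbb{F}_{\mathscr{M}}(\A)$ has domain $\mathscr{M}^{(A)}$. Its
relation $R$ consists of the tuples obtained by applying the coordinate maps
$R^\A\to A$ to an element of $\mathscr{M}^{(R^\A)}$.

The elements of the minion $\mathscr{C}$ over $D$ are the pairs $(M,\mu)$ of the
following kind. $M$ is a rational $D\times\N$ matrix whose columns are probability
vectors and are eventually all equal. The vector $\mu\in\Z^D$ has total $1$ and is
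supported in the support of the first column. Finally, $M$ is \emph{skeletal}: $\be_a$
is a column whenever row $a$ is nonzero. A map $\pi$ acts on $\mu$ and on each column.

\begin{thm}[\cite{CZ23}]\label{thm:CZ}
$\CLAP$ solves $\PCSP(\A,\B)$ if and only if there is a minion homomorphism
$\mathscr{C}\to\Pol(\A,\B)$. Moreover, for any minion $\mathscr{M}$, there is a minion
homomorphism $\mathscr{M}\to\Pol(\A,\B)$ if and only if
$\mathbb{F}_{\mathscr{M}}(\A)\to\B$.
\end{thm}

\section{The RAP algorithm}\label{sec:rap}

\begin{defn}
Let $\lambda$ be a $\BLP$ solution. A node $u$ is \emph{$\K$-regular} for $\lambda$ if
every vector in $\K^{\supp\lambda_u}$ equals $z_u$ for some $\K$-flow $z$ supported in
$\supp\lambda$. We call $\lambda$ \emph{$\K$-regular} if all variables are $\K$-regular
for it, and \emph{fully $\K$-regular} if all nodes are.
\end{defn}

These properties depend only on $\supp\lambda$ and are preserved by convex combinations.
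The flows with support inside a given family form a rational subspace. Hence
$\Q$-regularity is unchanged if we use real vectors and real flows, and it follows from
$\Z$-regularity.

The algorithm $\RAP_\K$ starts with $\Sigma_u=D_u$ for every node $u$ and proceeds as
follows.
\begin{enumerate}
\item If no $\BLP$ solution is supported in $\Sigma$, reject. Otherwise, replace
  $\Sigma$ by the largest support of such a solution.
\item Compute generators of the $\K$-flows supported in $\Sigma$. For every variable
  $x$, delete from $\Sigma_x$ each $a$ such that none of these flows has $z_x=\be_a$.
  If anything was deleted, return to step~1.
\item Accept if and only if some $\AIP$ solution is supported in $\Sigma$.
\end{enumerate}
We write $\RAP$ for $\RAP_\Q$. It runs at most $n|X|+1$ rounds, each consisting of
finding a relative interior point of a polytope and Gaussian elimination, and it calls
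$\AIP$ once. For comparison, the bound for $\CLAP$ in~\cite{CZ23} is $O(g^2)$ calls to
$\BLP$ and $O(g)$ calls to $\BA$, where $g=\sum_u|D_u|$.

\begin{lem}\label{lem:accept}
$\RAP_\K$ accepts $\X$ if and only if there is a compatible pair $(\lambda,z)$ with
$\lambda$ $\K$-regular.
\end{lem}
\begin{proof}
Given such a pair, steps~1 and~2 both preserve $\supp\lambda\subseteq\Sigma$, so the
algorithm accepts. Conversely, in an accepting run, the solution found in the last round
has support $\Sigma$, and it is $\K$-regular because nothing was deleted.
\end{proof}

\paragraph{Characterisation}
Define $\mathscr{R}$ like $\mathscr{C}$, except that the nonzero rows of $M$ are only
required to be linearly independent. Sums of disjoint nonempty sets of independent rows
are independent, so $\mathscr{R}$ is a minion. It contains $\mathscr{C}$.

\begin{thm}\label{thm:main1}
The following are equivalent.
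\begin{enumerate}
\item[(1)] $\CLAP$ solves $\PCSP(\A,\B)$.
\item[(2)] $\RAP$ solves $\PCSP(\A,\B)$.
\item[(3)] $\LAP_d$ solves $\PCSP(\A,\B)$ for some $d\geq1$ (equivalently, for all
  $d\geq1$).
\item[(4)] There is a minion homomorphism $\mathscr{R}\to\Pol(\A,\B)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:compare}
\leavevmode
\begin{enumerate}
\item[(a)] If $|A|=2$, then the conditions of Theorem~\ref{thm:main1} hold if and only
  if $\BA$ solves $\PCSP(\A,\B)$.
\item[(b)] Suppose that, for some $d$, every instance $\X$ with
  $P_d^\Q(\X)\neq\emptyset$ maps to $\B$. (This holds with $d=1$ if $\CBLP$ solves
  $\PCSP(\A,\B)$.) Then $\SDP$ solves $\PCSP(\A,\B)$.
\end{enumerate}
\end{cor}

\paragraph{Almost symmetry}
Let $f:A^N\to B$ be an operation whose coordinates are divided into $t$ blocks. The
\emph{multiplicity matrix} of an input is the $A\times t$ matrix whose $(a,j)$ entry
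counts the occurrences of $a$ in block $j$. A multiplicity matrix is \emph{exceptional}
if $f$ is not constant on the inputs that have it. So $f$ is block-symmetric exactly when
no matrix is exceptional.

\begin{defn}
The operation $f$ is \emph{$\varepsilon$-symmetric} if, for every nonempty $S\subseteq A$,
at most an $\varepsilon$-fraction of the multiplicity matrices of inputs in $S^N$ are
exceptional. A multiplicity matrix is \emph{$\K$-full} if its columns generate $\K^S$,
where $S$ indexes its nonzero rows.
\end{defn}

Thus $\Q$-full means that the nonzero rows are linearly independent.

\begin{thm}\label{thm:main2}
The following are equivalent.
\begin{enumerate}
\item[(1)] $\CLAP$ solves $\PCSP(\A,\B)$.
\item[(2)] For every $L\geq1$ there is a polymorphism with $|A|$ blocks, of sizes
  $L+1,L,\dots,L$, for which no $\Q$-full matrix is exceptional.
\item[(3)] There is $t\geq1$ such that, for all $\varepsilon>0$ and $L\geq1$, there is an
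  $\varepsilon$-symmetric polymorphism with $t$ blocks, each of size at least $L$.
\end{enumerate}
\end{thm}

When $|A|=2$, every multiplicity matrix in (2) is $\Q$-full, and we recover the condition
of~\cite{BGWZ20} for $\BA$.

Let us compare (3) with the condition of~\cite{CZ23}. A \emph{tie matrix} $H$ is a
nonnegative integer matrix, with columns indexed by $A$, in which no nonzero entry is
repeated within a column. A vector $v$ is \emph{$H$-tieless} if no nonzero entry of $Hv$ is
repeated. An operation is \emph{$H$-block-symmetric} if no matrix whose columns are all
$H$-tieless is exceptional. It is \emph{$H$-symmetric} if this holds with a single block.

Suppose that $v\in\Q^S$ and that two rows $h,h'$ of $H$ satisfy $hv=h'v\neq0$. Then $h$ has
a nonzero entry in $S$, and $h'$ differs from $h$ there. So the vectors that are not
$H$-tieless lie in boundedly many proper subspaces of $\Q^S$. By the count in
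Section~\ref{sec:sym}, an $H$-symmetric operation of arity $L$ is therefore
$O(1/L)$-symmetric. Hence the $H$-symmetry theorem is a special case of the implication
(3)$\Rightarrow$(1) with $t=1$. The next example shows that Theorem~\ref{thm:main2} covers
strictly more templates than the block version of that theorem.

\begin{example}\label{ex:notH}
Let $A=B=\{0,1,0',1'\}$. We call $\{0,1\}$ and $\{0',1'\}$ the two \emph{halves}. Put
$\Delta=\{(0',0',0'),(1',1',1')\}$ and
\begin{align*}
R_1^\A&=\{(1,0,0),(0,1,0),(0,0,1)\}\cup\Delta,\\
R_1^\B&=\bigl(\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}\bigr)\cup\Delta,\\
R_2^\A&=R_2^\B=\{(0,1),(1,0),(0',0'),(1',1')\}.
\end{align*}
Two more relations $R_1',R_2'$ are obtained by exchanging primed and unprimed elements.

\emph{$\RAP$, and hence $\CLAP$, solves $\PCSP(\A,\B)$.} Let $\X$ be connected and let
$\lambda$ be a $\Q$-regular solution. Every tuple lies within one half, so restricting a
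flow to a half gives a flow. After restricting and normalising, we may assume by symmetry
that $\lambda$ uses only the unprimed half. For each $x$ with $\supp\lambda_x=\{0,1\}$, take
a flow supported in $\supp\lambda$ with value $\be_1-\be_0$ at $x$. A generic linear
combination $\delta$ of these flows has total zero, and $\delta_x(1)\neq0$ for all such $x$.
As in~\cite{BG21}, round by sign: send such an $x$ to $1$ if $\delta_x(1)>0$ and to $0$
otherwise. Any other variable has $\delta_x=0$ and is sent to the only element of its
support.

In an $R_1$- or $R_2$-constraint, the numbers $\delta_{x_i}(1)$ sum to zero. Either both signs
occur, or all supports are singletons and form a tuple of $\A$. In both cases the constraint
is satisfied. In an $R_1'$- or $R_2'$-constraint, all variables have the same components of
$\lambda$ and $\delta$, and so receive the same value.

\emph{For no tie matrix $H$ are there $H$-block-symmetric polymorphisms whose blocks are all
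arbitrarily large.} Let $m$ be the largest entry of $H$, and take distinct primes
$p,p'>2m+2$. Suppose $f$ is such a polymorphism. If its blocks are large enough, we can write
the size of block $j$ as $pc_j+p'c_j'$ with $1\leq c_j'\leq p$ and $c_j>mpp'$. For $0<k<p$ and
$0<k'<p'$, consider the matrix with columns
\[
  v_j=\bigl(c_j(p-k),\;c_jk,\;c_j'(p'-k'),\;c_j'k'\bigr)^T .
\]
Let $h$ be the difference of two rows of $H$, and suppose $hv_j=0$. The last two coordinates
contribute at most $mpp'<c_j$ in absolute value, so $h_0(p-k)+h_1k=0$. Then $p$ divides
$h_1-h_0$, which forces $h_0=h_1=0$. Similarly, $h_{0'}=h_{1'}=0$. Equal rows of a tie matrix
are zero, so $v_j$ is $H$-tieless. Thus $f$ has a single value $F(k,k')$ on the inputs with this
matrix.

Applying $f$ to tuples of $R_1^\A$ and $R_2^\A$ with the appropriate multiplicities gives
\begin{align*}
\bigl(F(1,k'),F(k,k'),F(p-1-k,k')\bigr)&\in R_1^\B &&(1\leq k\leq p-2),\\
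\bigl(F(k,k'),F(p-k,k')\bigr)&\in R_2^\B &&(1\leq k\leq p-1).
\end{align*}
Analogous statements hold for $R_1',R_2'$ in the second argument. It follows that all values of
$F$ lie in the same half. Suppose it is $\{0,1\}$; the other case is symmetric. Put
$s(k)=F(k,1)$. If $s(k)=s(1)$ and $k\leq p-2$, then $s(p-1-k)\neq s(1)$ by the first line, and so
$s(k+1)=s(1)$ by the second. By induction $s(p-1)=s(1)$, which contradicts the second line.
\end{example}

\paragraph{The integral version}
Working over $\Z$ rather than $\Q$ gives the same picture for the stronger algorithm $\CBA$.

\begin{thm}\label{thm:integral}
The following are equivalent.
\begin{enumerate}
\item[(1)] $\CBA$ solves $\PCSP(\A,\B)$.
\item[(2)] $\RAP_\Z$ solves $\PCSP(\A,\B)$.
\item[(3)] For some $d\geq1$, every instance $\X$ with $P_d^\Z(\X)\neq\emptyset$ maps to $\B$.
\item[(4)] For all $r,L\geq1$ there is a polymorphism with $2r$ blocks, of sizes
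  $L+1,L,\dots,L+1,L$, for which no $\Z$-full matrix is exceptional.
\end{enumerate}
\end{thm}

\begin{rem}
Zhuk~\cite{Zhuk25} proved that $\CBA$ does not solve the CSP of $\mathbf{D}_4$. By
Theorem~\ref{thm:integral}, no fixed depth of nested singleton tests over $\BA$ solves it either,
although the second level of the $\AIP$ hierarchy does~\cite{BHZ26}.
\end{rem}

\begin{rem}
Our collapse concerns the operator $N_0$. We do not know whether it extends to the symmetric
operator $N$ of~\cite{LS91} or to the Sherali--Adams hierarchy. Nor do we know whether, conversely
to Corollary~\ref{cor:compare}(b), $\CBLP$ solves every PCSP that $\SDP$ solves. All our results
concern the decision problem.
\end{rem}

\section{The power of the RAP algorithm}\label{sec:power}

A homomorphism $\varphi:\Y\to\X$ of instances sends variables to variables, and sends each
constraint $R(y_1,\dots,y_k)$ to a constraint $R(\varphi(y_1),\dots,\varphi(y_k))$. We say that a
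node $y$ lies \emph{above} $\varphi(y)$. A flow $z$ on $\X$ pulls back to the flow
$(\varphi^*z)_y=z_{\varphi(y)}$ on $\Y$. Pulling back preserves $\BLP$ solutions, compatible pairs,
regularity of nodes and, by induction on $d$, membership in $P_d^\K$.

We call $\varphi$, or $\Y$, a \emph{lift} of $\X$ if $\Y\to\B$ implies $\X\to\B$. A lift of a lift
is a lift. The core of this section is the following result.

\begin{thm}\label{thm:lift}
Let $\lambda$ be a $\K$-regular $\BLP$ solution of $\X$ and let $d\geq0$. Then there is a lift
$\varphi:\Y\to\X$ with $\varphi^*\lambda\in P_d^\K(\Y)$.
\end{thm}

We construct lifts in Section~\ref{sec:lifts}, obtain one round of lift-and-project in
Section~\ref{sec:split}, and finish the proofs in Section~\ref{sec:proof}.

\subsection{Constructing lifts}\label{sec:lifts}

We use the Hales--Jewett theorem~\cite{HJ63} in the following form. For every finite nonempty set
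$\mathcal{G}$ and every number of colours, there is $N$ such that every colouring of
$\mathcal{G}^N$ has a monochromatic \emph{line}. A line is the set of words that have prescribed
letters outside a nonempty set $I$ of positions and are constant on $I$.

A set $U$ of nodes is \emph{closed} if $x\in U$ implies $c\in U$ for every arrow $c\to x$. An arrow
$c\to x$ \emph{leaves} $U$ if $c\in U$ and $x\notin U$. Suppose that each node $u$ has a set
$\mathcal{L}_u$ of \emph{letters}, and that each arrow has a map $\pi:\mathcal{L}_c\to\mathcal{L}_x$.
A \emph{section over $U$} is a family of letters $s_u\in\mathcal{L}_u$, $u\in U$, with $\pi s_c=s_x$
for all arrows having both ends in $U$. It is \emph{global} if $U$ consists of all nodes. A node of a
lift has the same letters as the node below it.

\begin{lem}\label{lem:HJ}
Suppose $\X$ has a global section. Let $s$ be a section over a closed set $U$. Suppose that, for every
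arrow $c\to x$ leaving $U$, some global section has value $\pi s_c$ at $x$. Then $\X$ has a lift $\Y$
such that, for every node $y$ above a node $u\in U$, some global section of $\Y$ has value $s_u$ at $y$.
\end{lem}
\begin{proof}
Let $\mathcal{G}$ be a finite nonempty set of global sections that contains a witness for every arrow
leaving $U$. Let $\mathcal{L}'_u$ consist of the letters $g_u$ for $g\in\mathcal{G}$, together with $s_u$
if $u\in U$. By hypothesis, $\pi(\mathcal{L}'_c)\subseteq\mathcal{L}'_x$ for every arrow. Take $N$ from
the Hales--Jewett theorem for $\mathcal{G}$ and $|B|^{|X|}$ colours.

The nodes of $\Y$ above $u$ are the pairs $(u,w)$ with $w\in(\mathcal{L}'_u)^N$, where for $u\in U$ we
require that $s_u$ occurs in $w$. Each arrow $c\to x$ gives an arrow $(c,w)\to(x,\pi w)$. Its target is a
node: if $x\in U$, then $c\in U$, so $w$ contains $s_c$ and $\pi w$ contains $s_x$. Each position $i$
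defines a global section $(u,w)\mapsto w_i$ of $\Y$. These sections have the required values.

It remains to show that $\Y$ is a lift. Let $h:\Y\to\B$. Colour $(g^1,\dots,g^N)\in\mathcal{G}^N$ by the
tuple of values $h(x,(g^1_x,\dots,g^N_x))$, where $x$ ranges over the variables outside $U$. Take a
monochromatic line, given by $I$ and by sections $g^i$ for $i\notin I$. For $\ell\in\mathcal{L}'_u$, let
$w_u(\ell)$ be the word with $\ell$ at the positions in $I$ and $g^i_u$ at each other position $i$. For
$x\notin U$, the value $h(x,w_x(\ell))$ does not depend on $\ell$; call it $h'(x)$. For $x\in U$, put
$h'(x)=h(x,w_x(s_x))$.

Given a constraint $c$, let $\ell=s_c$ if $c\in U$, and let $\ell\in\mathcal{L}'_c$ be arbitrary otherwise.
Then $(c,w_c(\ell))$ is a constraint of $\Y$, and its arrows lead to the variables $(x,w_x(\pi\ell))$. If
$x\in U$, then $c\in U$ and $\pi\ell=s_x$. So in all cases $h$ takes the value $h'(x)$ on this variable.
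Hence $h'$ satisfies $c$, and $\X\to\B$.
\end{proof}

The last assertion of the next lemma is the analogue for flows of the passage from variables to constraints
in~\cite{Zhuk25}.

\begin{lem}\label{lem:complete}
Let $\lambda$ be a $\BLP$ solution of $\X$, and let $U$ be a set of nodes containing all constraints. Suppose
that every variable outside $U$ is $\K$-regular. Suppose also that there are $\K$-flows $z^1,\dots,z^q$ over
$U$, supported in $\supp\lambda$, whose components generate $\K^{\supp\lambda_u}$ at each $u\in U$. Then there
is a lift $\varphi$ such that $\varphi^*\lambda$ is fully $\K$-regular. In particular, such a lift exists if
$\lambda$ is $\K$-regular.
\end{lem}
\begin{proof}
Take $\mathcal{L}_u=\K^{\supp\lambda_u}$. The global sections are the $\K$-flows supported in $\supp\lambda$,
including the zero flow. The set $U$ is closed, and arrows leaving it end at $\K$-regular variables. So
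Lemma~\ref{lem:HJ} applies to $z^1$. The hypotheses pull back to lifts, so we can apply it to $z^2,\dots,z^q$
in turn. On the last lift, every node above $U$ is $\K$-regular, and the other nodes already were.

For the last assertion, let $U$ be the set of constraints. No arrow has both ends in $U$, so every family of
vectors is a flow over $U$.
\end{proof}

\subsection{Splitting a regular solution}\label{sec:split}

\begin{prop}\label{prop:split}
Let $\lambda$ be a fully $\K$-regular $\BLP$ solution of $\X$. There is a lift $\varphi:\Y\to\X$ with the
following property. Whenever $p=(\varphi^*\lambda)_y(a)$ lies in $(0,1)$, there are fully $\K$-regular $\BLP$
solutions $\lambda',\lambda''$ of $\Y$ with $\varphi^*\lambda=p\lambda'+(1-p)\lambda''$ and $\lambda'_y=\be_a$.
\end{prop}

Lemma~\ref{lem:HJ} makes a value available at a node only if its consequences at neighbouring nodes are already
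available, and regularity provides only values close to $\lambda$. We shall therefore enlarge the set of
available values gradually, one face of a polytope at a time.

Fix $\X$, $\lambda$, and $p\in(0,1)$. Let $\Sigma=\supp\lambda$, and regard the label of each arrow as a
surjection $\Sigma_c\to\Sigma_x$. We write $\lambda$ also for its pullback to any lift. For a node $u$ of $\X$
or of a lift, define the polytope
\[
  Q_u=\{\nu\in\R^{\Sigma_u}:0\leq\nu\leq\lambda_u,\ \nu(\Sigma_u)=p\}.
\]

\paragraph{Splits}
A \emph{split} of a lift $\Y$ is a flow $\mu$ with $\mu_y\in Q_y$ for all $y$, such that the $\BLP$ solutions
$\mu/p$ and $(\lambda-\mu)/(1-p)$ are both fully $\K$-regular. Splits form a convex set, and they pull back to
further lifts.

Let $u$ be a node of $\X$. A point $\nu\in Q_u$ is \emph{realised} on $\Y$ if, for every $y$ above $u$, some
split of $\Y$ has $\mu_y=\nu$. Let $G_u$ be the set of all $\nu\in Q_u$ such that every lift of $\X$ has a
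further lift on which $\nu$ is realised. A realised point stays realised on further lifts. Hence any finitely
many points from the sets $G_u$ can be realised simultaneously, and each $G_u$ is convex. Our goal is to show
that $G_u=Q_u$.

\paragraph{Cells}
The \emph{type} of $\nu\in Q_u$ is the pair $(T,F)$, where
\[
  T=\{a\in\Sigma_u:\nu(a)=\lambda_u(a)\},\qquad F=\{a\in\Sigma_u:0<\nu(a)<\lambda_u(a)\}.
\]
A \emph{cell} at $u$ is a nonempty set consisting of all points of one type. The cells are the relative interiors
of the faces of $Q_u$. The closure of the cell of type $(T,F)$ is the union of the cells whose types $(T',F')$
satisfy
\begin{equation}\label{eq:closure}
  T\subseteq T'\quad\text{and}\quad T'\cup F'\subseteq T\cup F .
\end{equation}
The \emph{width} of the cell is $\lambda_u(F)$. Its \emph{centre} is its unique point of the form
$\lambda_u|_T+\tau\lambda_u|_F$. (If $F\neq\emptyset$, then $\tau=(p-\lambda_u(T))/\lambda_u(F)\in(0,1)$.)

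Consider an arrow $c\to x$, a cell $C$ at $c$ of type $(T,F)$, and $\nu\in C$. We have $(\pi\nu)(b)=\lambda_x(b)$
exactly when $\pi^{-1}(b)\subseteq T$, and $(\pi\nu)(b)=0$ exactly when $\pi^{-1}(b)$ avoids $T\cup F$. So
$\pi(C)$ lies in a single cell $C'$, and the type $(T',F')$ of $C'$ satisfies $\pi^{-1}(F')\supseteq F$. There are
two cases.
\begin{itemize}
\item If $\pi^{-1}(F')\neq F$, then $C'$ is strictly wider than $C$.
\item If $\pi^{-1}(F')=F$, then also $\pi^{-1}(T')=T$. The two cells have the same width, and $\pi$ maps the centre
  of $C$ to the centre of $C'$. We say that $C$ and $C'$ are \emph{linked} along the arrow.
\end{itemize}
Conversely, a cell at $x$ of type $(T',F')$ is linked along the arrow to exactly one cell at $c$, namely the one of
type $(\pi^{-1}(T'),\pi^{-1}(F'))$.

A \emph{class} is a connected component of the graph of cells and links. For any flow $z$ supported in $\Sigma$, the
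numbers $z_u(T)$ and $z_u(F)$ are constant along a class. Since $\lambda$ is fully regular, these numbers determine $T$
and $F$ at any given node. So a class contains at most one cell at each node, and we can write it as $(C_u)_{u\in U}$,
with types $(T_u,F_u)$. The remarks above give three facts:
\begin{itemize}
\item $U$ is closed;
\item $C_c$ and $C_x$ are linked along every arrow $c\to x$ with both ends in $U$;
\item for every arrow $c\to x$ leaving $U$, the set $\pi(C_c)$ lies in a strictly wider cell.
\end{itemize}

\begin{lem}\label{lem:rule}
Let $(C_u)_{u\in U}$ be a class and let $U'\subseteq U$ be closed. Let $\nu$ be a flow over $U'$ with $\nu_u\in C_u$ for
all $u\in U'$. If $\pi\nu_c\in G_x$ for every arrow $c\to x$ leaving $U'$, then $\nu_u\in G_u$ for all $u\in U'$.
\end{lem}
\begin{proof}
Let $\Y$ be any lift of $\X$. After passing to a further lift, we may assume that all the points $\pi\nu_c$ in the
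hypothesis are realised on $\Y$. Choose $\K$-flows $z^1,\dots,z^q$ on $\X$, supported in $\Sigma$, whose components
generate $\K^{\Sigma_u}$ at every node $u$. Let $m=\sum_y|D_y|$, summed over the nodes of $\Y$, and let $t=q+m$.

A letter at a node $y$ of $\Y$ will be a tuple $(\rho;v^1,\dots,v^t;w^1,\dots,w^t)$ such that $\rho\in Q_y$, the vectors
$v^i$ generate $\K^{\supp\rho}$, and the vectors $w^i$ generate $\K^{\supp(\lambda_y-\rho)}$. An arrow acts on each entry.
It maps letters to letters because $\pi$ maps $\K^S$ onto $\K^{\pi(S)}$ for any set $S$. The first entry of a global section
is a split, on $\Y$ or on any further lift. A global section exists: take $p\lambda$, and let both lists be
$z^1,\dots,z^q$ followed by zeros.

For $y$ above $u\in U'$, define the letter $s_y$ by $\rho=\nu_u$ and
\[
  v^i=z^i_u|_{T_u\cup F_u},\quad w^i=z^i_u|_{\Sigma_u\setminus T_u}\quad(i\leq q),\qquad v^i=w^i=0\quad(i>q).
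\]
Restriction to a preimage commutes with $\pi$, and the cells $C_u$ are linked. So $s$ is a section over the closed set of
nodes above $U'$.

Consider an arrow of $\Y$ that leaves this set and ends at $y$. The image of $s$ along it is a letter
$(\rho;v^1,\dots,v^t;w^1,\dots,w^t)$ at $y$ with $v^i=w^i=0$ for $i>q$. By our choice of $\Y$, there is a split $\mu$ with
$\mu_y=\rho$. Let $Z$ be the module of $\K$-flows on $\Y$ supported in $\supp\mu$. Since $\mu/p$ is fully $\K$-regular, we can
extend $v^1,\dots,v^q$ to elements of $Z$. The module $\{z\in Z:z_y=0\}$ is a submodule of $\K^m$, so it has $m$ generators;
use them to extend the $m$ zero vectors. The resulting $t$ flows generate $Z$. By full regularity again, their components
generate $\K^{\supp\mu_{y'}}$ at every node $y'$. Treat the vectors $w^i$ in the same way, with $\lambda-\mu$ in place of $\mu$.
This extends the letter to a global section.

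Lemma~\ref{lem:HJ} now gives a lift of $\Y$ on which $\nu_u$ is realised for every $u\in U'$.
\end{proof}

We shall use a standard fact about a convex set $E$:
\begin{equation}\label{eq:convex}
  \alpha\in\operatorname{int}E,\quad\beta\in\overline{E},\quad0<\kappa\leq1
  \quad\Longrightarrow\quad\kappa\alpha+(1-\kappa)\beta\in\operatorname{int}E .
\end{equation}

\begin{lem}\label{lem:cover}
$G_u=Q_u$ for every node $u$ of $\X$.
\end{lem}
\begin{proof}
We show that every cell at $u$ lies in $G_u$, by induction on decreasing width. Let $(C_u)_{u\in U}$ be a class, and assume the
statement for all wider cells. Put $E_u=G_u\cap C_u$. This set is convex, and we take its interior in the affine hull of $C_u$.
Arrows leaving $U$ lead into wider cells, so Lemma~\ref{lem:rule} gives the following rule.
\begin{itemize}
\item[$(\ast)$] Let $\nu$ be a flow over a closed set $U'\subseteq U$, with $\nu_u\in C_u$ for all $u\in U'$. If $\pi\nu_c\in E_x$
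  for every arrow from $U'$ to $U\setminus U'$, then $\nu_u\in E_u$ for all $u\in U'$.
\end{itemize}

Let $\gamma_u$ be the centre of $C_u$. The centres form a flow over $U$. We first show that $\gamma_u\in\operatorname{int}E_u$. The
directions of the affine hull of $C_u$ are the vectors $\delta\in\R^{F_u}$ of total zero. Extend such a $\delta$ to a real flow $z$
supported in $\Sigma$. The restrictions $z_v|_{F_v}$ form a flow over $U$, and they all have total zero because $z_v(F_v)$ is constant
along the class. For small $\varepsilon>0$, the vectors $\gamma_v+\varepsilon z_v|_{F_v}$ therefore lie in the cells $C_v$. By $(\ast)$
with $U'=U$, we get $\gamma_u+\varepsilon\delta\in E_u$. As $\delta$ was arbitrary and $E_u$ is convex, $\gamma_u$ is an interior point.

For $\nu\in\overline{C_u}$ and $\theta\in[0,1]$, write $\nu[\theta]=(1-\theta)\gamma_u+\theta\nu$. If $\theta<1$, this point lies in $C_u$.
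From now on, let $\theta$ be the largest number in $[0,1]$ such that
\[
  \nu[\theta]\in\overline{E_u}\quad\text{for all }u\in U\text{ and all }\nu\in\overline{C_u}.
\]
If $\theta=1$, then $E_u=C_u$ by~\eqref{eq:convex}, and we are done. Suppose that $\theta<1$.

\medskip\noindent\textbf{Claim:} If $u\in U$ and $\gamma'$ is the centre of a cell $C'\subseteq\overline{C_u}$, then
$\gamma'[\theta]\in\operatorname{int}E_u$.\medskip

We prove the claim by a second induction, on decreasing width of $C'$. Consider the cells that can be reached from $C'$ by links along
arrows with both ends in $U$. They belong to one class, so we can write them as $(C'_v)_{v\in U'}$ with $U'\subseteq U$.
Condition~\eqref{eq:closure} is preserved and reflected by taking preimages under a surjection, so $C'_v\subseteq\overline{C_v}$ for all
$v\in U'$. Since $U$ is closed, so is $U'$, and the centres $\gamma'_v$ of the cells $C'_v$ form a flow over $U'$.

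Let $c\to x$ be an arrow from $U'$ to $U\setminus U'$, and put $\rho=\pi\gamma'_c$. Then $\rho$ lies in a cell
$C''\subseteq\overline{C_x}$. This cell is not linked to $C'_c$ along the arrow, because $x\notin U'$. So it is strictly wider than $C'$,
and its centre $\gamma''$ satisfies $\gamma''[\theta]\in\operatorname{int}E_x$ by induction. Since $C''$ is relatively open, we can write
$\rho=\kappa\gamma''+(1-\kappa)\rho'$ with $0<\kappa\leq1$ and $\rho'\in C''$. We have $\rho'[\theta]\in\overline{E_x}$ by the choice of
$\theta$. Hence, by~\eqref{eq:convex},
\[
  \pi(\gamma'_c[\theta])=\rho[\theta]=\kappa\,\gamma''[\theta]+(1-\kappa)\,\rho'[\theta]\in\operatorname{int}E_x .
\]
There are finitely many arrows. So there is $\theta'\in(\theta,1)$ such that $\pi(\gamma'_c[\theta'])\in E_x$ for all arrows from $U'$ to
$U\setminus U'$. Applying $(\ast)$ to the flow $(\gamma'_v[\theta'])_{v\in U'}$ gives $\gamma'[\theta']\in E_u$. Finally,
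\[
  \gamma'[\theta]=(1-\theta/\theta')\,\gamma_u+(\theta/\theta')\,\gamma'[\theta']\in\operatorname{int}E_u
\]
by~\eqref{eq:convex}. This proves the claim.

Each vertex $\nu$ of a polytope $\overline{C_u}$ forms a one-point cell and is the centre of that cell. By the claim, there is
$\theta'\in(\theta,1)$ such that $\nu[\theta']\in E_u$ for all $u\in U$ and all vertices $\nu$ of $\overline{C_u}$. By convexity, the same holds
for all $\nu\in\overline{C_u}$. This contradicts the maximality of $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $u$ be a node of $\X$ with $p=\lambda_u(a)\in(0,1)$. For this value of $p$, the point $p\be_a$ lies in $Q_u$, and so in $G_u$ by
Lemma~\ref{lem:cover}. Pass to successive lifts to realise these finitely many points, each for its own value of $p$. On the last lift, every
$y$ above $u$ has a split $\mu$ with $\mu_y=p\be_a$. Take $\lambda'=\mu/p$ and $\lambda''=(\lambda-\mu)/(1-p)$.
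\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
By Lemma~\ref{lem:complete}, it suffices to treat fully $\K$-regular solutions. We use induction on $d$, for all instances and all such solutions
at once.

Let $d=0$. For $\K=\Q$ there is nothing to prove. For $\K=\Z$, choose on each connected component a $\Z$-flow supported in $\supp\lambda$ whose value
at some node is a unit vector. Together, these flows form an $\AIP$ solution, so $\lambda\in P_0^\Z(\X)$.

For the step from $d$ to $d+1$, take the lift from Proposition~\ref{prop:split}. It carries finitely many fully $\K$-regular solutions of interest: the
pullback of $\lambda$, and the chosen solutions $\lambda'$ and $\lambda''$. Apply the induction hypothesis to each of them in turn. Full regularity and
membership in $P_d^\K$ are preserved by pullback, so on the last lift all these solutions lie in $P_d^\K$. Each node of this lift inherits the required
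decompositions from the node below it. Hence the pullback of $\lambda$ lies in $P_{d+1}^\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(2)$\Rightarrow$(1). Suppose that $\CLAP$ accepts $\X$, with final sets $\Sigma$. For each $u$ and each $a\in\Sigma_u$, some rational $\BLP$ solution
supported in $\Sigma$ has value $\be_a$ at $u$. The average of these solutions has support $\Sigma$ and is $\Q$-regular. Also, some $\AIP$ solution is
supported in $\Sigma$. By Lemma~\ref{lem:accept}, $\RAP$ accepts $\X$, so $\X\to\B$.

(1)$\Rightarrow$(3), for all $d\geq1$. Suppose that $\LAP_d$ accepts $\X$. Then some compatible pair $(\lambda,z)$ has $\lambda\in P_1^\Q(\X)$. Add an
isolated variable $x_0$ to $\X$, and extend $\lambda$ and $z$ by the same unit vector at $x_0$. On the new instance, $\CBLP$ deletes nothing from
$\supp\lambda$, and the pair $(\lambda,z)$ passes the last test of $\CLAP$ at $x_0$. So the new instance maps to $\B$, and hence so does $\X$.

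(3)$\Rightarrow$(2). Suppose that $\LAP_d$ solves $\PCSP(\A,\B)$ and that $\RAP$ accepts $\X$. Take a compatible pair $(\lambda,z)$ with $\lambda$
$\Q$-regular, and a lift $\varphi:\Y\to\X$ from Theorem~\ref{thm:lift}. The pair $(\varphi^*\lambda,\varphi^*z)$ shows that $\LAP_d$ accepts $\Y$. So
$\Y\to\B$, and therefore $\X\to\B$.

(4)$\Rightarrow$(1). This follows from $\mathscr{C}\subseteq\mathscr{R}$ and Theorem~\ref{thm:CZ}.

(2)$\Rightarrow$(4). Since $B$ is finite, by Theorem~\ref{thm:CZ} and compactness it suffices to map each finite substructure $\X$ of
$\mathbb{F}_{\mathscr{R}}(\A)$ to $\B$. Each variable $u$ of $\X$ is a pair $(M_u,\mu_u)$, and each constraint $u$ has such a pair as a witness. Every column
index defines a $\BLP$ solution, and only finitely many different solutions arise. Let $\lambda$ be their average. Then $\supp\lambda_u$ indexes the nonzero
rows of $M_u$. These rows are independent, so the columns of $M_u$ span $\Q^{\supp\lambda_u}$. Thus $\lambda$ is $\Q$-regular, and $(\lambda,\mu)$ is a
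compatible pair. Hence $\RAP$ accepts $\X$, and $\X\to\B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
(a) Let $(\lambda,z)$ be a compatible pair, with $\lambda$ rational. If $\supp\lambda_x=A$, then $\lambda_x$ is not integral. The vectors $\lambda_x$ and $z_x$
are then distinct and have total $1$, so they span $\Q^A$. Otherwise $\supp\lambda_x$ is a singleton and $\lambda_x$ spans $\Q^{\supp\lambda_x}$. So $\lambda$
is $\Q$-regular. By Lemma~\ref{lem:accept}, $\RAP$ and $\BA$ accept the same instances.

(b) Let the vectors $w_{u,a}$ be an $\SDP$ solution of $\X$. Then $\lambda_u(a)=\|w_{u,a}\|^2=\langle w_0,w_{u,a}\rangle$ defines a $\BLP$ solution. For any vector
$w$, the numbers $\langle w,w_{u,a}\rangle$ form a real flow supported in $\supp\lambda$. If $b\in\supp\lambda_x$, the choice $w=w_{x,b}/\lambda_x(b)$ gives the value
$\be_b$ at $x$. So $\lambda$ is $\Q$-regular. By Theorem~\ref{thm:lift}, some lift $\Y$ has $P_d^\Q(\Y)\neq\emptyset$. Hence $\Y\to\B$, and so $\X\to\B$.
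\end{proof}

\section{Almost symmetric polymorphisms}\label{sec:sym}

We prove Theorem~\ref{thm:main2} with the help of two lemmas, one that constructs polymorphisms and one that uses them for rounding.

\begin{lem}\label{lem:construct}
Suppose $\RAP_\K$ solves $\PCSP(\A,\B)$. Let $L_1,\dots,L_t$ be positive integers with $t\geq2$ and $L_1=L_2+1$. Then there is a polymorphism with blocks of these
sizes for which no $\K$-full matrix is exceptional.
\end{lem}
\begin{proof}
Let $N=\sum_jL_j$. The structure $\A^N$ has a variable for each element of $A^N$ and a constraint for each element of $(R^\A)^N$, for every symbol $R$. Form $\X$ from it by
identifying any two variables that have the same $\K$-full multiplicity matrix, keeping all constraints as separate nodes. A homomorphism $\X\to\B$ is a polymorphism of the
required kind.

Each node $u$ is represented by a word in $D_u^N$. Let $m^j_u$ count the elements of $D_u$ in block $j$ of this word. This is well defined, and $m^j$ is a $\Z$-flow of total
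$L_j$. Hence $\lambda=\frac1N\sum_jm^j$ and $z=m^1-m^2$ form a compatible pair. The flows $m^j$ show that every variable with a $\K$-full matrix is $\K$-regular for $\lambda$.

Let $U$ consist of all constraints and all remaining variables. Each $u\in U$ is represented by a unique word $(a_1,\dots,a_N)$, and $\supp\lambda_u=\{a_1,\dots,a_N\}$. For each
position $i$, the vectors $z^i_u=\be_{a_i}$ form a flow over $U$. These flows generate $\K^{\supp\lambda_u}$ at each $u\in U$. By Lemma~\ref{lem:complete}, $\lambda$ becomes
$\K$-regular on some lift $\Y$. The pair $(\lambda,z)$ pulls back, so $\RAP_\K$ accepts $\Y$. Therefore $\Y\to\B$, and so $\X\to\B$.
\end{proof}

\begin{lem}\label{lem:round}
Let $f$ be a polymorphism with blocks of sizes $L_1,\dots,L_t$. Let $m^1,\dots,m^t$ be nonnegative $\Z$-flows on $\X$ such that $m^j$ has total $L_j$ at every node. If the matrix
$M_x$ with columns $m^1_x,\dots,m^t_x$ is not exceptional for any variable $x$, then $\X\to\B$.
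\end{lem}
\begin{proof}
Let $h(x)$ be the value of $f$ on the inputs with matrix $M_x$. For a constraint $c=R(x_1,\dots,x_k)$, list tuples of $R^\A$ so that their multiplicities in block $j$ are given by
$m^j_c$. The $i$-th coordinates of these tuples form an input with matrix $M_{x_i}$. Applying $f$ gives $(h(x_1),\dots,h(x_k))\in R^\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(1)$\Rightarrow$(2). Combine Theorem~\ref{thm:main1} and Lemma~\ref{lem:construct}.

(2)$\Rightarrow$(3). Take $t=n$, and let $S\subseteq A$ have size $s$. If $s=1$, there is only one input in $S^N$, so let $s\geq2$. There are
$\binom{\ell+s-1}{s-1}\geq\ell^{s-1}/(s-1)!$ nonnegative vectors in $\Z^S$ of total $\ell$. A proper subspace of $\Q^S$ meets the hyperplane of vectors of total $\ell$ in an affine
space of dimension at most $s-2$, if at all. So it contains at most $(\ell+1)^{s-2}$ of these vectors, which is an $O(1/\ell)$-fraction.

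Now choose a multiplicity matrix of an input in $S^N$ uniformly at random. Its columns are independent random vectors. Each of the first $s\leq n$ columns lies in the span of the earlier
ones with probability $O(1/L)$. So the matrix is $\Q$-full with probability $1-O(1/L)$, and the polymorphisms in (2) are $O(1/L)$-symmetric.

(3)$\Rightarrow$(1). By Theorem~\ref{thm:main1}, it suffices to show that $\RAP$ solves $\PCSP(\A,\B)$. Let $(\lambda,z)$ be a compatible pair for $\X$, with $\lambda$ rational and
$\Q$-regular. Choose $q\geq1$ such that $q\lambda$ is integral, and let $\omega$ be the least positive entry of $\lambda$. As in~\cite{BGWZ20}, for $\ell=\alpha q+\beta$ with
$0\leq\beta<q$, consider the $\Z$-flow
\[
  b^\ell=\alpha q\lambda+\beta z .
\]
It has total $\ell$ and is supported in $\supp\lambda$. There is $L\geq1$ such that, for $\ell\geq L$, all its entries on $\supp\lambda$ are at least $\omega\ell/2$.

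By regularity, a vector of total zero in $\Q^{\supp\lambda_x}$ extends to a $\Q$-flow supported in $\supp\lambda$. We may take this flow to vanish outside the connected component of $x$,
so that it has total zero everywhere. Clearing denominators, we obtain $\Z$-flows $\delta^1,\dots,\delta^r$, supported in $\supp\lambda$ and of total zero, whose components at each variable
$x$ span a space of dimension $|\supp\lambda_x|-1$. Choose $\eta\in(0,1]$ with $\eta\sum_i\|\delta^i\|_\infty\leq\omega/2$, and then $\varepsilon>0$ with
\[
  \varepsilon\,|X|\,(2/\eta)^{t(n-1)}<1 .
\]
Let $f$ be an $\varepsilon$-symmetric polymorphism with blocks of sizes $L_1,\dots,L_t\geq L$. Put
\[
  m^j=b^{L_j}+\sum_{i=1}^r k_{ij}\delta^i ,
\]
where the $k_{ij}$ are independent and $k_{ij}$ is uniform in $\{0,\dots,\lfloor\eta L_j\rfloor\}$. Each $m^j$ is a nonnegative $\Z$-flow of total $L_j$, supported in $\supp\lambda$.

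Fix a variable $x$ and let $s=|\supp\lambda_x|$. Some $s-1$ of the vectors $\delta^i_x$ are linearly independent. Conditioning on the other coefficients, we see that $m^j_x$ takes any given
value with probability at most $(\eta L_j)^{-(s-1)}$. At most $\varepsilon\prod_j(2L_j)^{s-1}$ matrices of inputs over $\supp\lambda_x$ are exceptional. So the matrix $M_x$ with columns
$m^j_x$ is exceptional with probability at most $\varepsilon(2/\eta)^{t(n-1)}$. By the union bound, for some choice of the $k_{ij}$ no $M_x$ is exceptional. Lemma~\ref{lem:round} gives
$\X\to\B$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:integral}}\label{app:integral}

(2)$\Rightarrow$(1). Suppose that $\CBA$ accepts $\X$, with final sets $\Sigma$. For each $u$ and each $a\in\Sigma_u$, some compatible pair $(\lambda,z)$ supported in $\Sigma$ has
$\lambda_u=\be_a$, and hence $z_u=\be_a$. The average of these $\BLP$ solutions has support $\Sigma$, is $\Z$-regular, and is compatible with any of these $\AIP$ solutions. So $\RAP_\Z$
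accepts $\X$.

(1)$\Rightarrow$(3). As noted in Section~\ref{sec:prelims}, $\CBA$ accepts whenever $P_1^\Z(\X)\neq\emptyset$.

(3)$\Rightarrow$(2). This follows from Lemma~\ref{lem:accept} and Theorem~\ref{thm:lift} with $\K=\Z$.

(2)$\Rightarrow$(4). This is Lemma~\ref{lem:construct} with $\K=\Z$.

(4)$\Rightarrow$(2). Let $(\lambda,z)$ be a compatible pair for $\X$, with $\lambda$ rational and $\Z$-regular. For each variable $x$ and each $a\in\supp\lambda_x$, take a $\Z$-flow
supported in $\supp\lambda$ with value $\be_a$ at $x$, and replace it by $z$ outside the connected component of $x$. This gives $\AIP$ solutions $z^1,\dots,z^r$ whose components generate
$\Z^{\supp\lambda_x}$ at every variable $x$. Choose $L$ such that $L\lambda$ is integral and every $L\lambda+z^i$ is nonnegative. The flows
\[
  L\lambda+z^1,\quad L\lambda,\quad\dots,\quad L\lambda+z^r,\quad L\lambda
\]
have totals $L+1,L,\dots,L+1,L$, and their matrix at each variable is $\Z$-full. By (4) and Lemma~\ref{lem:round}, $\X\to\B$.\qed

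\end{document}
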